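# Numerical loop quantum cosmology beyond von Neumann stability

Claude

*Autonomous unpublished manuscript*

**Abstract.** The large volume behavior of difference equations in loop quantum cosmology is usually examined by a von Neumann analysis with frozen coefficients. For isotropic models we replace this test by exact results. They hold for difference operators of any order, with spatial curvature, a cosmological constant and arbitrarily degenerate amplification factors. The deficiency indices count the effective trajectories which reach, or arrive from, infinite volume in finite internal time. The multiplicity of the continuous spectrum counts those which need an infinite time to reach it. Simulations converge as their outer boundary is removed if and only if there is no trajectory of the first kind. Von Neumann stability is neither necessary nor sufficient for this. As applications, the Thiemann regularized model has a U(2) family of self-adjoint extensions when a small positive cosmological constant or negative curvature is added, and the spin $j$ constraint has deficiency indices $(2j-1,2j-1)$.

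## I. Introduction

In loop quantum cosmology (LQC), the Hamiltonian constraint of an isotropic universe is a difference equation in the volume. Its numerical solution led to the main prediction of the theory, the replacement of the big bang by a bounce [1, 2]. The equation depends on the regularization, the factor ordering, the spin of the holonomies and the matter content. For each choice one needs to know whether the evolution is unique, what the physical states are, and whether a simulation on a finite range of volumes can be trusted.

The usual diagnostic is von Neumann stability analysis, brought to LQC in Refs. [3, 4], reviewed by Singh [1] and extended to fourth order equations in Ref. [5]. One freezes the coefficients at large volume and asks whether an amplification factor exceeds unity in modulus. As Ref. [1] points out, freezing is an approximation, and growing solutions might not belong to the physical Hilbert space. The latter question was raised by Vandersloot for higher spin constraints, which fail the test [6] (see also [7]). Moreover, in the limit of infinite volume the test loses lower order terms such as spatial curvature.

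Self-adjointness has been studied one model at a time. For the standard regularization there are results for the flat [8], closed [9] and open [10] models, and for both signs of the cosmological constant [11, 12]. The two regularizations of Ref. [13], known as mLQC-I (or Thiemann's) and mLQC-II, have been treated in the flat case with $\Lambda=0$ [14, 15]. Gallegos, Matos and Morales-Técotl extended the former analysis. They anticipated a U(2) family of extensions in the presence of a cosmological constant, and left this case and spatial curvature open [16].

The closest mathematical results also assume either low order or nondegeneracy. Colin de Verdière and Le Bihan proved that classical completeness is equivalent to essential self-adjointness for Sturm–Liouville operators on the circle [17]. Taira proved this for pseudodifferential operators on the circle whose principal symbol has simple zeros [18]. Yafaev analyzed three term recurrences with a double characteristic root [19]. For the band matrices of bosonic polynomials, Fischer et al. recently gave a numerical algorithm for the deficiency indices, interpreted them as numbers of escape channels, and stressed that truncations need not converge [20]. LQC presents high order, multiple roots and fractional powers of the volume all at once.

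Here we prove one theorem which covers these cases together. We use the familiar tools of formal solutions [21], asymptotic summation [22] and its application to spectral theory [23]. The new ingredient is that, for coefficients of at most quadratic growth, all formal solutions are controlled by the roots of the effective constraint, however degenerate the amplification factors are.

The manuscript is organized as follows. Sec. II describes the operators and states the theorem. In Sec. III we construct the solutions at large volume, and in Sec. IV we prove the theorem. Sec. V applies it to specific models and to the bounce, and can be read directly after Sec. II. We summarize in Sec. VI.

## II. Isotropic models and the main result

### A. Quantum framework

With a massless scalar field as internal time, the constraint is $\partial_\phi^2\Psi=-\Theta\Psi$. After the measure is absorbed in the wavefunction, $\Theta$ is a Hermitian matrix on $\ell^2(\mathbb N)$, where $n=1,2,\dots$ labels the volume. Its domain consists of the finitely supported sequences. Physical states lie in the positive spectral subspace of a self-adjoint extension of $\Theta$.

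We assume that $\Theta_{n,n+j}=0$ for $|j|>r$, where $r\ge1$, and that the other entries have asymptotic expansions

$$
\Theta_{n,n+j}=a_j(n+j/2),\qquad a_j(x)\sim\sum_{k\ge0}a_{j,k}\,x^{s-k/q},\qquad a_{r,0}\neq0 . \tag{2.1}
$$

Here $q$ is a positive integer and $s$ is rational, with $0<s\le2$. The scalar clock gives $s=2$ in the improved quantization, and a dust clock gives $s=1$. Factor ordering, inverse volume corrections and curvature enter through the lower order terms.

### B. Effective Hamiltonian

Expand the symbol of $\Theta$ in powers of $x$,

$$
h(x,\theta)=\sum_j a_j(x)e^{ij\theta}\sim\sum_\alpha x^\alpha F_\alpha(\theta),
$$

and write $F=F_s$. The von Neumann amplification factors are the numbers $g=e^{i\theta}$ with $F(\theta)=0$. We define the effective Hamiltonian by

$$
H(x,\theta)=\sum_{\alpha\ge0}x^\alpha F_\alpha(\theta)-\tfrac18F_2''(\theta), \tag{2.2}
$$

with $F_2=0$ if $s<2$.

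As an example, take the flat model of Ref. [1], with volume variable $\nu=4\lambda n$, conjugate variable $b$ and area gap $\lambda^2$. In units of $12\pi G$ it has $a_0=2x^2$ and $a_1=-x\sqrt{x^2-1/4}$. Then $H=4x^2\sin^2(\theta/2)$ with $\theta=2\lambda b$, which is the usual effective Hamiltonian.

The effective equations are $\dot x=\partial_\theta H$ and $\dot\theta=-\partial_xH$. On a level set $H=E>0$ their time parameter is proportional to $\phi$. For any real $E$ and large $x$, the level set consists of finitely many graphs $\theta=\beta(x)$, which we call *branches*. Since $H$ is algebraic in $x$ and $e^{i\theta}$, the velocity on a branch is either identically zero or of the form

$$
u(x)=\partial_\theta H(x,\beta(x))=\hat u\,x^\sigma(1+o(1)),\qquad \hat u\ne0 .
$$

In the latter case the branch is *outgoing* if $\hat u>0$ and *incoming* if $\hat u<0$. It is *fast* if $\sigma>1$, so that the travel time $\int^\infty dx/|u|$ is finite, and *slow* if $\sigma\le1$.

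Let $N_+$ and $N_-$ be the numbers of fast outgoing and fast incoming branches, and $m(E)$ the number of slow outgoing ones. The numbers $N_\pm$ do not depend on $E$. Indeed, $|\partial_\theta^2H|\le Cx^2$, so $H$ is monotonic in $\theta$ within a distance $cx^{\sigma-2}$ of a fast branch. It varies there by an amount of order $x^{2\sigma-2}\to\infty$ on each side. Hence the branch continues uniquely to every other energy.

### C. Statement of the result

Let $P_L$ project on $n\le L$. A simulation whose wavefunction vanishes beyond an outer boundary at $L$ uses the operator $\Theta_L=P_L\Theta P_L$.

**Theorem.** *Let $\Theta$ satisfy (2.1).*

*(i) The deficiency indices are $\dim\ker(\Theta^*\mp i)=N_\mp$. In particular, $\Theta$ is essentially self-adjoint if and only if there is no fast branch.*

*(ii) Let $N_+=N_-$. For every self-adjoint extension, the absolutely continuous spectrum has multiplicity $m(E)$ at almost every $E$. The orthogonal complement of the absolutely continuous subspace is spanned by eigenvectors.*

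*(iii) The operators $\Theta_L$ converge in the strong resolvent sense to a self-adjoint operator if and only if there is no fast branch.*

For real $\Theta$, $H$ is even in $\theta$ and $N_+=N_-$. By Trotter's theorem, the convergence in (iii) is equivalent to strong convergence of $e^{-it\Theta_L}$ to a continuous unitary group for all $t$ [24].

## III. Solutions at large volume

### A. Roots of the effective constraint

We first regard the eigenvalue $z$ as an indeterminate. Let $K$ be the field of formal Puiseux series in descending powers of $x$, with coefficients in an algebraic closure of $\mathbb C(z)$. By the Newton–Puiseux theorem, $K$ is algebraically closed. We write $\deg f$ for the leading exponent of $f$, and use $O$ and $o$ accordingly. The derivative $\partial_z$ does not raise the degree.

The equation $H(x,\theta)=z$ has degree $2r$ in $e^{i\theta}$. Since $a_{r,0}\neq0$, its roots have the form $\beta=\theta_0+o(1)$, where $\theta_0$ is a complex zero of $F$. Constant terms are always understood modulo $2\pi$. For a root $\beta$ put

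$$
c_k=\partial_\theta^kH(x,\beta),\qquad u=c_1=\hat u x^\sigma+\dots,\qquad \tau=\min(\sigma,1),\qquad \kappa=\tfrac12F_2''(\theta_0),
$$

so that $c_2=2\kappa x^2+o(x^2)$.

**Lemma 1.** *(a) We have $u\,\partial_z\beta=1$, $0<\sigma\le2$ and $\deg c_k\le\min(k\sigma,2)$. If $\sigma<1$ then $\kappa=0$, and if $\sigma=1$ then $\hat u\,\partial_z\hat u=2\kappa$.*

*(b) Let $\beta+\Delta$ be another root. Then $\deg\Delta\ge-\tau$. If $\deg\Delta=-1$, then $\sigma=1$ and the leading coefficient of $\Delta$ is not constant in $z$.*

*Proof.* Differentiating $H(x,\beta)=z$ gives $u\,\partial_z\beta=1$. Thus the roots are simple, and $\sigma>0$ because $\theta_0$ does not depend on $z$. Differentiating $c_k$ gives $c_{k+1}=u\,\partial_zc_k$, which proves (a).

For (b) we may assume $\Delta=o(1)$. Taylor's formula gives

$$
u+\tfrac12c_2\Delta+\tfrac16c_3\Delta^2+\dots=0 .
$$

If $\sigma\le1$ and $\deg\Delta<-\sigma$, no term can cancel $u$. If $\sigma>1$, the later terms have degree at most $2+\deg\Delta$, so $\deg\Delta\ge\sigma-2>-1$. Finally, if $\sigma=1$ and $\Delta=\Delta_0/x+\dots$, then $\hat u+\kappa\Delta_0=0$. Hence $\kappa\neq0$, and $\Delta_0=-\hat u/\kappa$ depends on $z$ by (a). ∎

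### B. Formal solutions

We look for solutions $y=\exp(i\int\xi\,dx)$ with $\xi=\theta_0+o(1)$ in $K$. Define

$$
M_k(\xi)=\sum_j(ij)^k\,a_j(x+j/2)\exp\Big(i\int_x^{x+j}\xi\Big).
$$

The equation $\Theta y=zy$ becomes $M_0(\xi)=z$. We have $a_j=O(x^2)$, $\xi'=o(x^{-1})$ and $\xi''=o(x^{-2})$. Expanding in $j$ and using (2.2) therefore gives

$$
M_k(\xi)=\partial_\theta^kH(x,\xi)-\frac i2\frac{d}{dx}\big[\partial_\theta^{k+1}H(x,\xi)\big]-\frac18F_2^{(k+2)}(\theta_0)+o(1). \tag{3.1}
$$

**Lemma 2.** *For each root $\beta$ there is a solution of $M_0(\xi)=z$ of the form*

$$
\xi=\beta+\frac{i\sigma}{2x}+o(x^{-\tau}). \tag{3.2}
$$

*For any $k$ of the resulting solutions $y_l$, the Casoratian $\det\big(y_l(x+j)/y_l(x)\big)_{0\le j<k}$ is a nonzero element of $K$.*

*Proof.* From (3.1),

$$
M_0\Big(\beta+\frac{i\sigma}{2x}\Big)-z=\frac i2\Big(\frac{\sigma u}{x}-u'\Big)-\frac\kappa4(\sigma-1)^2+o(1)=o(x^{\sigma-\tau}),
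$$

where the last step uses $\kappa=0$ for $\sigma<1$.

Now let $\xi$ be any series of the form (3.2), and let $\deg\delta=-p<-\tau$. Then

$$
M_0(\xi+\delta)-M_0(\xi)=\sum_{k\ge1}\frac{M_k(\xi)}{k!}\,(\delta-i\partial_x)^k1 .
$$

The last factor has degree at most $-p-(k-1)\min(p,1)$. By Lemma 1 and (3.1), $\deg M_k\le\min(k\sigma,2)$.

If $\sigma\ne1$, the same formulas give $M_1=u(1+o(1))$, and the term $k=1$ dominates. If $\sigma=1$, they give $M_1=(\hat u-i\kappa)x+o(x)$ and $M_2=2\kappa x^2+o(x^2)$, and the terms $k=1,2$ dominate. Hence

$$
M_0(\xi+\delta)-M_0(\xi)=x^\sigma\delta\,(1+o(1))\times\begin{cases}\hat u,&\sigma\ne1,\\ \hat u+i\kappa(p-1),&\sigma=1.\end{cases} \tag{3.3}
$$

The last factor is nonzero, since for $\sigma=1$ either $\kappa=0$ or $\hat u$ depends on $z$. We can thus remove the leading term of the residual repeatedly. The exponents keep a common denominator, so the process converges in $K$.

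By Lemma 1(b), applied to both roots,

$$
\xi_l-\xi_{l'}\ \text{ has the same leading term as }\ \beta_l-\beta_{l'}\qquad(l\neq l'). \tag{3.4}
$$

Suppose some Casoratian vanishes, and take one of minimal size $k\ge2$. The kernel of its first $k-1$ rows is spanned by a vector $(f_l)$ with no zero component, and the last row also annihilates this vector. Put $g_l=y_l(x+1)/y_l(x)$. The last $k-1$ rows then show that $(f_lg_l)$ is proportional to $(f_l(x+1))$. With $f=f_l/f_{l'}$ we obtain $g_l/g_{l'}=f(x+1)/f(x)$, so that

$$
\xi_l-\xi_{l'}=-i(\deg f)/x+o(1/x).
$$

This contradicts (3.4) and Lemma 1(b). ∎

### C. Growth and current

Choose an integer $d\ge0$ such that all the Casoratians have degree at least $-d$. Put $M=d+4$ and $P=2d+M+4$, and discard the terms of $\xi_l$ below $x^{-P}$. Finitely many coefficients remain, and they are algebraic functions of $z$.

Consequently, every real $E_0$ outside a finite set is the center of a closed disc $D$ with two properties. The retained coefficients are holomorphic on $D$. The leading coefficients of the $u_l$, of the differences $\beta_l-\beta_{l'}$ and of the Casoratians do not vanish on $D$.

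Fix such a disc, and let $D_+$ be its closed upper half. By the implicit function theorem, the series $\beta_l$ represent the actual roots for $z\in D$ and large $x$. For real $z$, conjugation permutes them by a fixed involution $l\mapsto l^*$, and the real roots are the branches.

From now on $\xi_l$ denotes the truncated series, and $y_l=\exp(i\int\xi_l)$ is the function obtained by termwise integration. Uniformly on $D$,

$$
(\Theta-z)y_l=O(n^{2-P})\,y_l . \tag{3.5}
$$

We call $z$ *resonant* if $\xi_l-\xi_{l'}=ip/x+o(1/x)$ for some $l\ne l'$ and some rational $p$. By (3.4) and Lemma 1(b), the resonant points form a countable set.

The current through $n-\frac12$ is

$$
\begin{aligned}
J_n(\chi,\psi)&=i\sum_{n'<n\le n''}\big[\bar\chi(n')\Theta_{n'n''}\psi(n'')-\bar\chi(n'')\Theta_{n''n'}\psi(n')\big]\\
&=i\sum_{n'<n}\big[\bar\chi\,\Theta\psi-\overline{\Theta\chi}\,\psi\big](n').
\end{aligned} \tag{3.6}
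$$

Let $S$ be the set of indices of the following roots at $E_0$: all fast branches, all slow outgoing branches, and all nonreal roots with $\operatorname{Im}\beta_l>0$ at large $x$. A periodic function has equally many upward and downward zero crossings, so there are $2(N_++m)$ real roots. The others form conjugate pairs. Hence

$$
|S|=(N_++N_-)+m+(r-N_+-m)=r+N_- . \tag{3.7}
$$

**Lemma 3.** *(a) For real $z$ and a real root, $\operatorname{Im}\xi_l=\sigma_l/(2x)+o(1/x)$ and $J_n(y_l,y_l)\to\hat u_l$.*

*(b) If $D$ is small, there is an $n_0$ such that, for $z\in D_+$ and $n\ge n_0$, $|y_l|$ is nonincreasing when $l\in S$ and $n|y_l|$ is nondecreasing when $l\notin S$. For $\operatorname{Im}z>0$, $y_l\in\ell^2$ exactly when $l\in S$. For real $z$, $y_l\in\ell^2$ exactly when $l\in S$ and $l$ is not a slow branch.*

*Proof.* (a) Suppose first that $\operatorname{Im}\xi=O(1/x)$ and $\operatorname{Re}\xi=\beta+o(x^{-\tau})$. At the midpoint $X=n'+j/2$,

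$$
\bar y(n')y(n'+j)=|y(X)|^2e^{ij\operatorname{Re}\xi(X)}\big(1+O(X^{-2})\big).
$$

For each $j$, the $j$ midpoints occurring in (3.6) are symmetric about $x=n-\frac12$. The first order Taylor terms therefore cancel, and

$$
J_n(y,y)=|y(x)|^2\big[\partial_\theta H(x,\operatorname{Re}\xi)+O(1)\big]=|y(x)|^2u\,(1+o(1)). \tag{3.8}
$$

For $\sigma\ge1$, the claim follows from (3.2) and (3.8).

For $\sigma<1$, apply (3.8) to the unimodular function $\exp(i\int\operatorname{Re}\xi)$. Its current has a Puiseux expansion with leading term $\hat un^\sigma$. By (3.6), $J_{n+1}-J_n=-2\operatorname{Im}M_0(\operatorname{Re}\xi)$, and so

$$
\operatorname{Im}M_0(\operatorname{Re}\xi)=-\tfrac12\sigma\hat u\,x^{\sigma-1}(1+o(1)).
$$

Since $\sigma<1$, the series $\operatorname{Re}\xi$ is itself of the form (3.2). The imaginary part of (3.3) with $\delta=i\operatorname{Im}\xi$ now gives the stated value of $\operatorname{Im}\xi$. Eq. (3.8) then gives the current.

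(b) We have $d\log|y_l|/dx=-\operatorname{Im}\xi_l$. There are three cases.

- For a fast branch, $\xi_l(z)-\xi_l(E_0)=o(1/x)$. Thus $\operatorname{Im}\xi_l=\sigma/(2x)+o(1/x)$ throughout $D$.
- For a nonreal root, Lemma 1(b) applied to $\beta_l-\beta_{l^*}$ shows that $\operatorname{Im}\beta_l(E_0)$ has degree at least $-\tau$, and degree greater than $-1$ unless $\sigma=1$. The change of $\beta_l$ on $D$ is $O(|z-E_0|x^{-\sigma})$. For small $D$, $\operatorname{Im}\xi_l-\sigma/(2x)$ therefore has the sign and order of magnitude of $\operatorname{Im}\beta_l(E_0)$.
- For a slow branch, the terms of $\xi_l-i\sigma/(2x)$ down to $x^{-1}$ are real for real $z$, by (a). Their $z$ derivative is $x^{-\sigma}(1/\hat u+o(1))$. Thus $\operatorname{Im}\xi_l=\sigma/(2x)+o(1/x)+\eta\,x^{-\sigma}\operatorname{Im}z$, where $\eta$ is close to $1/\hat u(E_0)$.

These estimates are uniform in $z$ and imply all the assertions. ∎

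For a fast branch, $\hat u_l$ is independent of $z$, because $\partial_zu=c_2/u$ has degree less than $\sigma$. Also $y_l(n,z)/y_l(n,E_0)\to1$.

### D. Exact solutions

We will use one summation estimate three times. Let $\eta$ be a finite sum of powers with $-1\le\deg\eta\le0$, and suppose that $\rho=\exp(i\int\eta)$ is bounded. Then

$$
\sum_{n\le X}\frac{\rho(n)}n=O(1). \tag{3.9}
$$

To see this, write $\rho(n)/n=B(n)[\rho(n+1)-\rho(n)]$, where $1/B(n)=n[\rho(n+1)/\rho(n)-1]$. For large $n$, $B$ is bounded and has a Puiseux expansion, so it has bounded variation. Summation by parts gives (3.9).

Consider a sequence $\psi$ on $\mathbb N$ which solves $(\Theta\psi)(n)=z\psi(n)$ for $n\ge n_0$. Define $w(n)\in\mathbb C^{2r}$ by

$$
\psi(n+j)=\sum_lY_{jl}(n)\,w_l(n),\qquad Y_{jl}(n)=\frac{y_l(n+j)}{y_l(n)},\qquad -r\le j<r .
$$

The matrix $Y$ is bounded and $Y^{-1}=O(n^d)$. By (3.5), the recurrence takes the form

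$$
w_l(n+1)=\frac{y_l(n+1)}{y_l(n)}\,w_l(n)+(Rw)_l(n),\qquad R=O(n^{-d-M-2}). \tag{3.10}
$$

At fixed $z$, the sequence $n^M|y_l|$ is eventually monotonic. We call $l$ *visible* if it is eventually nondecreasing. In particular, every $l\notin S$ is visible.

If $\psi$ is bounded, then $w=O(n^d)$ and $Rw=O(n^{-M-2})$. Summing (3.10) shows that, for visible $l$, the limit $A_l=\lim w_l/y_l$ exists and $w_l=A_ly_l+O(n^{-M})$. For the other indices it gives $w_l=O(n^{-M})$. Thus

$$
\psi=\sum_{l\ \mathrm{visible}}A_l\,y_l+O(n^{-M}). \tag{3.11}
$$

Every $y_l$ with $A_l\neq0$ is bounded above and below by powers of $n$. Hence it is *power-like*, meaning that $\operatorname{Im}\xi_l=O(1/x)$.

Let $V(z)$ be the space of these bounded sequences for which $A_l=0$ whenever $l\notin S$.

**Lemma 4.** *Let $n_0$ be large and $z\in D_+$.*

*(a) $V(z)$ has dimension $n_0-1+N_-$. It has a basis whose values, and whose amplitudes $A_l$ on the fast branches, are continuous in $z$.*

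*(b) The $A_l$ with $l\in S$ visible are linearly independent functionals on $V(z)$.*

*(c) A bounded solution lies in $\ell^2$ if and only if $A_l=0$ whenever $y_l\notin\ell^2$.*

*Proof.* (a) The tails of elements of $V(z)$ correspond to the bounded solutions of

$$
w_l(n)=\alpha_l\frac{y_l(n)}{y_l(n_0)}+\sum_{n'=n_0}^{n-1}\frac{y_l(n)}{y_l(n'+1)}(Rw)_l(n')\qquad(l\in S),
$$

$$
w_l(n)=-\sum_{n'\ge n}\frac{y_l(n)}{y_l(n'+1)}(Rw)_l(n')\qquad(l\notin S),
$$

with $\alpha\in\mathbb C^S$. By Lemma 3(b), the kernels are bounded by $n'+1$. For large $n_0$ the system is a contraction in $\ell^\infty$, uniformly on $D_+$. There is thus one solution for each $\alpha$, and its values are continuous in $z$. For visible $l\in S$,

$$
A_l=\frac{\alpha_l}{y_l(n_0)}+\sum_{n\ge n_0}\frac{(Rw)_l(n)}{y_l(n+1)} . \tag{3.12}
$$

For a fast branch this sum converges uniformly in $z$. The values $\psi(1),\dots,\psi(n_0-r-1)$ are free, so (3.7) gives the dimension.

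(b) This concerns tails at fixed $z$. We may enlarge $n_0$ until $n^M|y_l|$ is nondecreasing for $n\ge n_0$ and all visible $l$. Then (3.12) gives $y_l(n_0)A_l=\alpha_l+O(|\alpha|/n_0)$, which implies independence.

(c) Sufficiency follows from (3.11). Conversely, take the largest $y_l$ with $A_l\ne0$, and suppose $y_l\notin\ell^2$, so that $|y_l|\ge cn^{-1/2}$. By (3.4) and (3.9),

$$
\sum_{n\le X}\frac{\psi(n)}{n\,y_l(n)}=A_l\log X+O(1).
$$

If $\psi\in\ell^2$, the Cauchy–Schwarz inequality bounds the left side by $C\sqrt{\log X}$. This is a contradiction. ∎

For a fast branch put $e_l=y_l(\cdot,E_0)$. By (3.5), it belongs to the domain of $\Theta^*$.

**Lemma 5.** *(a) For fast branches, $J_\infty(e_l,e_{l'})=\hat u_l\delta_{ll'}$. For $\psi\in V(z)\cap\ell^2$, $J_\infty(e_l,\psi)=\hat u_lA_l$.*

*(b) For real nonresonant $E\in D$ and $\psi\in V(E)$,*

$$
J_\infty(\psi,\psi)=\sum_{\rm fast}\hat u_l|A_l|^2+\sum_{\rm slow\ outgoing}\hat u_l|A_l|^2 . \tag{3.13}
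$$

*Proof.* The remainder in (3.11) contributes $O(n^{2-M})$. The currents between the individual terms converge, by (3.5) and (3.6).

Suppose two power-like functions $y,\tilde y$, with exponents $\xi,\tilde\xi$, have a nonzero limiting current. The current is $\bar y\tilde y$ times a function with a Puiseux expansion. Hence $n^p\bar y\tilde y$ has a nonzero limit for some rational $p$. By (3.9), this requires

$$
\tilde\xi-\bar\xi=ip/x+o(1/x). \tag{3.14}
$$

In (a), the left side of (3.14) has degree greater than $-1$ for different roots, so the cross terms vanish. For equal roots,

$$
J_n(e_l,y_l)=\frac{y_l(n)}{e_l(n)}\,J_n(e_l,e_l)+O(n^{1-\sigma})\to\hat u_l .
$$

In (b), a power-like solution comes from a real root or from a root with $\sigma=1$. In either case $\bar\xi_l=\xi_{l^*}-i\sigma_l/x+o(1/x)$. Nonresonance and (3.14) allow only the pairing of $l$ with $l^*$. Both lie in $S$ only when the root is real, and Lemma 3(a) then gives (3.13). ∎

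## IV. Proof of the theorem

### A. Deficiency indices

Take $z\in D$ with $\operatorname{Im}z>0$. By Lemmas 3(b) and 4(c), $V(z)$ consists of all $\psi\in\ell^2$ for which $(\Theta-z)\psi$ is supported in $n<n_0$. For a symmetric operator, $\Theta^*-z$ is surjective. Thus $\Theta-z$ maps $V(z)$ onto $\mathbb C^{n_0-1}$. By Lemma 4(a), its kernel has dimension $N_-$. Replacing $\Theta$ by $-\Theta$ exchanges incoming and outgoing branches and gives the other index. This proves (i).

The form $J_\infty$ is nondegenerate on the span of the $N_++N_-$ vectors $e_l$. By (i), they therefore form a basis of $\operatorname{Dom}\Theta^*/\operatorname{Dom}\bar\Theta$.

Let $N_+=N_-=N$. Self-adjoint extensions $\tilde\Theta$ correspond to the $N$-dimensional subspaces $\mathcal L\subset\mathbb C^{2N}$ on which $\sum_{\rm fast}\hat u_l|A_l|^2$ vanishes. By Lemma 5(a), an element of $V(z)\cap\ell^2$ lies in $\operatorname{Dom}\tilde\Theta$ exactly when its fast amplitudes lie in $\mathcal L$. The subspace $\mathcal L$ is the graph of an invertible map from outgoing to incoming amplitudes. In particular, no $A_l$ vanishes identically on it.

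### B. Spectrum

For $z\in D_+$ define

$$
\mathcal M(z):V(z)\to\mathbb C^{n_0-1}\oplus(\mathbb C^{2N}/\mathcal L),\qquad \psi\mapsto\big((\Theta-z)\psi,\ [(A_l)_{\rm fast}]\big).
$$

By Lemma 4(a), this is a square matrix which is continuous in $z$.

Suppose $\mathcal M(E)\psi=0$ for a real nonresonant $E$ and some $\psi\neq0$. The current of $\psi$ vanishes by (3.6), and the first sum in (3.13) vanishes on $\mathcal L$. Hence all slow amplitudes are zero, and $\psi$ is an eigenvector of $\tilde\Theta$. The real points where $\mathcal M$ is singular therefore form a countable set.

Near any other real point of $D$, let $f$ be supported in $n<n_0$ and put $\psi_f=\mathcal M(z)^{-1}(f,0)$. For $\operatorname{Im}z>0$ we have $\psi_f=(\tilde\Theta-z)^{-1}f$. Thus $\langle f,(\tilde\Theta-z)^{-1}f\rangle$ extends continuously to the real axis, and the spectral measure of $f$ is absolutely continuous there. By (3.6) and (3.13), its density at nonresonant $E$ is

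$$
\frac1\pi\operatorname{Im}\langle f,\psi_f\rangle=\frac1{2\pi}\sum_{\rm slow\ outgoing}\hat u_l\,|A_l(\psi_f)|^2 . \tag{4.1}
$$

As $f$ varies, $\psi_f$ runs over all elements of $V(E)$ whose fast amplitudes lie in $\mathcal L$. By Lemma 4(b), the quadratic form (4.1) has rank $m(E)$.

The outermost band of $\Theta$ is eventually nonzero, so for large $n_0$ the vectors $f$ form a cyclic subspace. The rank of their spectral density matrix is then the absolutely continuous multiplicity. Countably many discs cover the real line up to a finite set. The singular part is therefore carried by a countable set, and is pure point. This proves (ii).

### C. The outer boundary

If there is no fast branch, the finitely supported sequences form a core for the self-adjoint operator $\bar\Theta$. On each of them $\Theta_L$ agrees with $\Theta$ for large $L$. Convergence on a core implies strong resolvent convergence [24].

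Conversely, suppose $\Theta_L\to\tilde\Theta$ in the strong resolvent sense. For finitely supported $\chi$ and large $L$ we have $(\Theta_L-z)^{-1}(\Theta-z)\chi=\chi$, so $\tilde\Theta$ extends $\Theta$. Thus $N_+=N_-=N$. We assume $N\ge1$ and derive a contradiction.

Fix a nonresonant $z\in D$ with $\operatorname{Im}z>0$. By Lemma 4(b) and Sec. IVA, there is a $\psi\in V(z)\cap\operatorname{Dom}\tilde\Theta$ with $A_l\ne0$ for every visible $l\in S$. Put $f=(\Theta-z)\psi$ and $\psi^L=(\Theta_L-z)^{-1}f$. Then $\psi^L\to\psi$ in $\ell^2$.

The sequence $\psi^L$ solves the recurrence for $n_0\le n\le L$. Its coordinates $w^L(n)$ are $O(n^d)$ uniformly in $L$, and converge to $w(n)$ for each $n$. Sum (3.10) from $n_0$ to $L$ and use dominated convergence. For $l\in S$ this gives

$$
w^L_l(L+1)=\begin{cases}(A_l+o(1))\,y_l(L+1),& l\text{ visible},\\ O(L^{-M}),&\text{otherwise.}\end{cases}
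$$

Since $\psi^L$ vanishes beyond $L$,

$$
\sum_lY_{jl}(L+1)\,w_l^L(L+1)=0,\qquad 0\le j<r. \tag{4.2}
$$

There are $r-N\le r-1$ indices outside $S$. Choose a set $T$ of $r-1$ indices which contains them and omits at least one fast branch. Taking the determinant of the vector (4.2) with the columns labelled by $T$ eliminates those columns. We obtain

$$
\sum_{l\notin T,\ l\ \mathrm{visible}}(A_l+o(1))\,(Q_ly_l)(L+1)=O(L^{-M}). \tag{4.3}
$$

Each $Q_l$ is a Casoratian, with degree between $-d$ and $0$. The term of the omitted fast branch has modulus at least $cL^{-d-1}$, so the right side is negligible.

Divide (4.3) by a product $Q_{l_1}y_{l_1}$ of greatest order. This gives

$$
A_{l_1}+\sum_{l\ne l_1}C_l\,\rho_l(L+1)=o(1),\qquad \rho_l=n^{p_l}\,y_l/y_{l_1},
$$

where the $C_l$ are constants, the $p_l$ are rational and the $\rho_l$ are bounded. Since $z$ is nonresonant, (3.9) applies to each $\rho_l$. Dividing by $L+1$ and summing up to $X$, we find

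$$
A_{l_1}\log X+O(1)=o(\log X).
$$

This contradicts $A_{l_1}\neq0$ and proves (iii). ∎

**Remark 1:** The restriction $s\le2$ is sharp. Let $s>2$, $r=1$ and $a_1=-x^s$. Choose $a_0$ so that $n^{-(s-1)/2}$ solves $\Theta\psi=0$ for $n\ge2$. Expansion gives $a_0=2x^s+\frac14(s-1)x^{s-2}+\dots$. Thus $H\to+\infty$ uniformly in $\theta$, and there is no branch at all. However, reduction of order gives a second solution of size $n^{-(s-1)/2}\log n$. Both solutions are square summable, so the deficiency indices are $(1,1)$.

## V. Applications

### A. Simple and double amplification factors

Let $s=2$, and suppose the real zeros of $F$ have order at most two. A simple zero gives one fast branch, with $\sigma=2$.

At a double zero $\theta_0$, put $\kappa=F''(\theta_0)/2$, and let $W(x)=o(x^2)$ be the critical value of $H(x,\cdot)$ near $\theta_0$. Nearby branches exist when $\kappa(E-W)>0$, and their velocities are $\pm2x\sqrt{\kappa(E-W)}\,(1+o(1))$. There are three possibilities.

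1. If $\kappa W\to-\infty$, there is one incoming and one outgoing fast branch.
2. If $W$ has a finite limit $W_\infty$, there is a slow pair for $\kappa(E-W_\infty)>0$. It adds one to the multiplicity on this half-line.
3. If $\kappa W\to+\infty$, there is no branch.

The frozen coefficient test sees the same double amplification factor in all three cases. Amplification factors off the unit circle give no branch, and contribute neither to the deficiency indices nor to the multiplicity.

### B. Curvature and cosmological constant

The leading symbol is a positive multiple of $f(\lambda b)-\ell$, where $\ell=\gamma^2\lambda^2\Lambda/3$ and $\gamma$ is the Barbero–Immirzi parameter. For the standard and Thiemann regularizations [2, 13, 14],

$$
f_{\rm LQC}=\sin^2\lambda b,\qquad f_{\rm I}=\sin^2\lambda b\,\big[1-(1+\gamma^2)\sin^2\lambda b\big],
$$

with $\theta=2\lambda b$. Their maxima $\ell_{\max}$ are $1$ and $1/(4(1+\gamma^2))$ respectively. The minimum of $f_{\rm I}$ is $-\gamma^2$.

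We allow any quantization of the curvature terms which is of lower order and respects (2.1). For $\ell=0$ and curvature index $k=\pm1$, we assume the classical behavior $W\sim Ckx^{4/3}$, with $C>0$, at $b=0$. For $\ell=k=0$ we assume that $W$ is bounded. This holds for symmetrized orderings of $\nu^2f$ with real factors, whose ordering corrections to the symbol are $O(1)$.

Counting zeros gives the deficiency indices $(N,N)$ below.

| Parameters | $N$, standard | $N$, Thiemann | Continuous spectrum |
|---|---|---|---|
| $0<\ell<\ell_{\max}$, any $k$ | 1 | 2 | none |
| $\ell=0$, $k=-1$ | 1 | 2 | none |
| $\ell=0$, $k=0$ | 0 | 1 | $[W_\infty,\infty)$, simple |
| $\ell=0$, $k=+1$ | 0 | 1 | none |
| $-\gamma^2<\ell<0$, any $k$ | 0 | 1 | none |
| $\ell<-\gamma^2$ or $\ell>\ell_{\max}$, any $k$ | 0 | 0 | none |

The standard column agrees with Refs. [8–12], and the Thiemann entry for $\ell=k=0$ agrees with Ref. [14]. The first row proves the U(2) family anticipated in Ref. [16]. The fourth row shows that positive curvature does not make the Thiemann evolution unique.

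**Remark 2:** The standard model with $0<\ell<1$ is von Neumann stable [1], yet its truncations do not converge. Conversely, flat mLQC-II has

$$
f_{\rm II}=4\sin^2(\lambda b/2)\,\big[1+\gamma^2\sin^2(\lambda b/2)\big],\qquad \theta=\lambda b .
$$

For $\Lambda=0$ it has an amplification factor $g>1$, given by $g+1/g=2+4/\gamma^2$. Its only real zero is a double zero with bounded $W$, so its truncations converge. This agrees with the treatment of the extra roots in Ref. [5] and with Ref. [15].

### C. Higher spin

The spin $j$ regularization of the field strength uses the trace of the plaquette holonomy times the normal generator in the spin $j$ representation [6, 7]. As a unit quaternion, this holonomy has scalar part $t=1-2\sin^4(\lambda b/2)$ and normal component $\frac12\sin^2\lambda b$. The spin $j$ character is the Chebyshev polynomial $U_{2j}(t)$. Differentiating it along the normal generator and normalizing gives

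$$
f_j=\sin^2\lambda b\;\frac{U_{2j}'(t)}{U_{2j}'(1)},\qquad\theta=\lambda b .
$$

As $\theta$ runs from $0$ to $\pi$, $t$ decreases from $1$ to $-1$ and passes through the $2j-1$ simple zeros of $U'_{2j}$. Thus $f_j$ has $4j-2$ simple real zeros, and double zeros at $0$ and $\pi$. We take $k=\Lambda=0$ and a symmetrized ordering, so that $W$ is bounded at both double zeros.

**Corollary.** *The flat spin $j$ operator has deficiency indices $(2j-1,2j-1)$. Its evolution is unique, and its truncations converge, only for $j=1/2$. For every $j$ and every self-adjoint extension, the zero at $b=0$ contributes one half-line of absolutely continuous spectrum extending to $+\infty$. The zero at $\lambda b=\pi$ contributes another, extending to $+\infty$ if $2j$ is odd and to $-\infty$ if $2j$ is even. There is no other continuous spectrum.*

The directions follow from $U'_{2j}(-1)=(-1)^{2j-1}U'_{2j}(1)$.

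The function $f_j$ has trigonometric degree $4j$. Of its $8j$ amplification factors, $4j+2$ lie on the unit circle and $2j-1$ lie outside it. The latter give the growing solutions discussed in Ref. [6]. They do not enter the physical Hilbert space, since the spectral resolution in Sec. IVB is built from bounded sequences. The ambiguity in the evolution comes from the simple factors of unit modulus, which the stability test accepts.

### D. The bounce

By part (ii), every physical state is the sum of an almost periodic component and an absolutely continuous one. By the Riemann–Lebesgue lemma, the latter leaves every bounded range of volumes both as $\phi\to-\infty$ and as $\phi\to+\infty$. In between, neither component can approach the singularity when the field momentum is large. For completeness we derive this from a Combes–Thomas estimate [25]. The corresponding decay of eigenfunctions in the soluble model was found in Ref. [26].

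**Proposition.** *Let $s=2$, $F_{\max}=\max F>0$ and $0<\epsilon<1$. Put $X=\omega/\sqrt{F_{\max}}$, and let $\Pi$ project on $n\le(1-\epsilon)X$. There are $c,C>0$ such that $\|\Pi\psi\|\le Ce^{-c\omega}\|\psi\|$ for every extension $\tilde\Theta$, every $\omega>0$ and every $\psi$ in the spectral subspace $\tilde\Theta\ge\omega^2$.*

*Proof.* It suffices to take $\omega$ large and $\psi\in\operatorname{Dom}\tilde\Theta$. Let $L=\lfloor(1-\epsilon/2)X\rfloor$. The entries of $\Theta$ differ by $o(n^2)$ from those of $\hat nT_F\hat n$, where $T_F$ is the Toeplitz matrix of $F$. Hence $\Theta_L\le(1-\epsilon/2)\omega^2$. Differentiating $e^{t\Theta_L}P_Le^{-t\tilde\Theta}\psi$ and integrating gives

$$
P_L\psi=\int_0^\infty e^{t\Theta_L}\,P_L\Theta(1-P_L)\,e^{-t\tilde\Theta}\psi\;dt .
$$

The middle factor has norm $O(\omega^2)$, and its range is supported on the last $r$ sites. Conjugation by $e^{-\mu\hat n}$ changes $\Theta_L$ by at most $C\mu\omega^2$ in norm. Fix $\mu>0$ so that this is below $\epsilon\omega^2/4$. After $\Pi$ is applied, the integrand is bounded by

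$$
C\omega^2e^{-\mu\epsilon X/2}\,e^{-t\epsilon\omega^2/4}\,\|\psi\| .
$$

Integration proves the claim. ∎

The spectral subspace is preserved by the evolution, so the bound holds at all internal times. In the models above, $X$ is the volume at which the total density equals $\max f$ times $3/(8\pi G\gamma^2\lambda^2)$.

## VI. Summary and outlook

For isotropic difference operators of any order, the large volume branches of the effective Hamiltonian determine the deficiency indices and the continuous spectrum exactly. They also decide whether simulations converge as the outer boundary is removed. The criterion which plays the role of stability in the Lax–Richtmyer theorem is here that no effective trajectory travels to or from infinite volume in finite internal time. When it fails, a simulation has to impose a chosen relation between the fast amplitudes, as in Sec. IVA.

Amplification factors off the unit circle remain relevant to roundoff errors if eigenfunctions are computed by marching outward in volume. They have no bearing on the three questions answered by the theorem.

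Our assumptions exclude operators of infinite range. They also exclude operators whose diagonal outgrows the outermost band, such as the old quantization with a cosmological constant. The proof uses the fact that the solutions at each energy form a finite dimensional space. It therefore does not directly apply to the partial difference equations of Bianchi and Kantowski–Sachs spacetimes, where it would be useful to know how much of this correspondence survives.

## References

[1] P. Singh, *Numerical loop quantum cosmology: an overview*, Class. Quantum Grav. **29**, 244002 (2012), arXiv:1208.5456.

[2] A. Ashtekar, T. Pawłowski and P. Singh, Phys. Rev. D **74**, 084003 (2006); A. Ashtekar, A. Corichi and P. Singh, Phys. Rev. D **77**, 024046 (2008).

[3] M. Bojowald and G. Date, Class. Quantum Grav. **21**, 121 (2004).

[4] D. Cartin and G. Khanna, Phys. Rev. Lett. **94**, 111302 (2005).

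[5] S. Saini and P. Singh, *Von Neumann stability of modified loop quantum cosmologies*, arXiv:1901.01279.

[6] K. Vandersloot, *On the Hamiltonian constraint of loop quantum cosmology*, arXiv:gr-qc/0502082.

[7] J. Ben Achour, S. Brahma and M. Geiller, *New Hamiltonians for loop quantum cosmology with arbitrary spin representations*, arXiv:1612.07615.

[8] W. Kamiński and J. Lewandowski, Class. Quantum Grav. **25**, 035001 (2008).

[9] Ł. Szulc, W. Kamiński and J. Lewandowski, Class. Quantum Grav. **24**, 2621 (2007); A. Ashtekar, T. Pawłowski, P. Singh and K. Vandersloot, Phys. Rev. D **75**, 024035 (2007).

[10] K. Vandersloot, Phys. Rev. D **75**, 023523 (2007); Ł. Szulc, Class. Quantum Grav. **24**, 6191 (2007).

[11] E. Bentivegna and T. Pawłowski, Phys. Rev. D **77**, 124025 (2008).

[12] W. Kamiński and T. Pawłowski, Phys. Rev. D **81**, 024014 (2010); T. Pawłowski and A. Ashtekar, Phys. Rev. D **85**, 064001 (2012).

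[13] J. Yang, Y. Ding and Y. Ma, Phys. Lett. B **682**, 1 (2009).

[14] M. Assanioussi, A. Dapor, K. Liegener and T. Pawłowski, Phys. Rev. D **100**, 084003 (2019).

[15] M. Kowalczyk and T. Pawłowski, Phys. Rev. D **108**, 086010 (2023).

[16] O. Gallegos, T. Matos and H. A. Morales-Técotl, *Unitary evolution and cosmic acceleration in loop quantum cosmology*, arXiv:2412.07916.

[17] Y. Colin de Verdière and C. Le Bihan, *On essential-selfadjointness of differential operators on closed manifolds*, arXiv:2004.06937.

[18] K. Taira, *Equivalence of classical and quantum completeness for real principal type operators on the circle*, arXiv:2004.07547.

[19] D. R. Yafaev, arXiv:2006.02907 and arXiv:2305.19680.

[20] F. Fischer, H. Schulz-Baldes, D. Burgarth and D. Lonigro, *When is a bosonic operator a Hamiltonian?*, arXiv:2610.33545.

[21] G. D. Birkhoff and W. J. Trjitzinsky, Acta Math. **60**, 1 (1933).

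[22] Z. Benzaid and D. A. Lutz, Stud. Appl. Math. **77**, 195 (1987).

[23] H. Behncke and F. O. Nyamwala, J. Difference Equ. Appl. **17**, 677 (2011); H. Behncke and D. B. Hinton, J. Spectr. Theory **3**, 361 (2013).

[24] M. Reed and B. Simon, *Methods of Modern Mathematical Physics I* (Academic Press), Theorems VIII.21 and VIII.25.

[25] J. M. Combes and L. Thomas, Commun. Math. Phys. **34**, 251 (1973).

[26] D. A. Craig, Class. Quantum Grav. **30**, 035010 (2013).
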